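\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Sph}{\mathsf S}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\trunc}[2]{\Vert #2\Vert_{#1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Col}{\mathbb S}
\newcommand{\BB}{\mathsf B}
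\newcommand{\RR}{\mathsf R}
\newcommand{\VV}{\mathsf V}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\Sal}{\mathsf{Sal}}

\title[A transfer theorem for finitary constructions]{A Transfer Theorem for Finitary Constructions in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A higher inductive type built from a set is usually easy to understand if the set is finite, and hard to understand if its equality is undecidable. Results of the second kind, such as the fact that the \emph{free higher group on a set} is a set, have been proved one at a time. We show that the finite case always suffices. If a map is constructed from sets by finite limits, finite colimits and truncations, then homotopy type theory proves that it is an equivalence for all sets as soon as it is one for finite sets. For constructions on arbitrary types, the case of finite complexes implies that the map is $\infty$-connected. We use neither excluded middle, nor choice, nor Whitehead's principle.

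Both kinds of statement turn out to be equivalent to $\Pi^0_2$ sentences of arithmetic. Up to such sentences, constructive homotopy type theory is therefore \emph{complete} for this part of classical homotopy theory. As applications, we show that all symmetric products of a set are sets, and that Salvetti complexes on arbitrary sets of generators are 1-types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coherence and undecidable equality}

Classically, the homotopy type of a space given by generators and relations is often found by computing normal forms. In constructive mathematics, it may be impossible to tell whether a word can be reduced at all. This causes little trouble as long as one only wants a quotient \emph{set}. In homotopy type theory~\cite{hott}, one also has to show that all possible reductions agree, that the proofs of this agree, and so on. The best known instance is the following.

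\begin{example}[wedge of circles]\label{ex:wedge}
For a set $M$, let $W(M)$ be the coequaliser of $M \rightrightarrows \unit$. Its loop space is the \emph{free higher group} on $M$. If $M$ is finite, reduced words show that $W(M)$ is a 1-type. For general $M$, we cannot decide whether a word $ab^{-1}$ is reduced.
\end{example}

Kraus and Altenkirch~\cite{KA} proved that the second homotopy groups of $W(M)$ are trivial. Kraus and von Raumer~\cite{KvR} derived this from a coherence theorem for rewriting systems and extended it to pushouts of 1-types over a set. They collected a series of questions, each of which asks whether cells of low dimension can create higher homotopy that is absent classically, and they expected the full answers to be out of reach of homotopy type theory. W\"arn~\cite{Warn} answered these questions by a precise analysis of path spaces of pushouts.

Other constructions raise the same difficulty again.

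\begin{example}[symmetric products]\label{ex:sp}
The type $\SP^n(M)$ of unordered $n$-tuples is obtained by gluing homotopy quotients of powers of $M$. For finite $M$, it is the set $M^n/\Sigma_n$. For general $M$, the stabiliser of a tuple is undecidable. Buchholtz~\cite{Buchholtz} showed that $\SP^2(M)$ is a set, and Paupa~\cite{Paupa} recently did the same for $\SP^3(M)$.
\end{example}

Behind the individual problems lies one question: \emph{can the absence of classical axioms ever change the answer to a problem of this kind?} The goal of this paper is to show that it cannot.

\subsection{The semantic argument and its limits}

There is a well-known reason to expect this. A set in a Grothendieck $\infty$-topos is the image of the generic set under a left exact left adjoint. The generic set lives in the $\infty$-topos of functors from finite sets to spaces, where equivalences are pointwise (cf.~\cite[Sec.~6.1]{HTT}). In all these models, the finite case thus implies the general one.

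This argument does not produce a proof in type theory. Homotopy type theory has many models that are not Grothendieck $\infty$-toposes, its syntax among them. Nor can we repeat the argument internally, since we have no type of fully coherent diagrams of types at our disposal. If one cuts off the coherences at a fixed level, one obtains a separate theorem for each externally chosen truncation level. As reported in~\cite{KvR}, Sattler outlined such a result for pushouts.

\subsection{A transfer theorem}

We call a type or a map \emph{finitary} if it is constructed from its input by finite limits, finite colimits and truncations. This includes $\Sigma$-types, path types, non-recursive higher inductive types with finitely many constructors, and type families defined on them by descent. The input is either a \emph{structure} made of sets, such as a set or a graph, or a finite diagram of arbitrary types.

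\begin{theorem*}[simplified form of Theorem~\ref{thm:main}]
Let $f$ be a finitary map. There is a $\Pi^0_2$ sentence $\theta$ for which homotopy type theory proves the following.
\begin{enumerate}[(a)]
\item If the input is a structure, then $f(X)$ is an equivalence for all $X$ iff it is one for all finite $X$, iff $\theta$ holds.
\item If the input is a diagram of types, then $f(X)$ is $\infty$-connected for all $X$ iff it is an equivalence for all diagrams of finite complexes, iff $\theta$ holds.
\end{enumerate}
\end{theorem*}

Part (a) is not an approximation. Applied to $F(X) \to \trunc n{F(X)}$, it shows that $F(X)$ is an $n$-type, which is stronger than the vanishing of its higher homotopy groups. Part (b) gives exact conclusions whenever $f$ is a truncated map, and hence for connectivity statements. If the classical version of a statement is true, then $\theta$ is true. The only thing that can separate the classical theorem from a constructive proof is thus a fact about natural numbers (Corollary~\ref{cor:complete}).

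The idea for (a) is to present $f(M)$ by a Kan fibration whose sets of simplices are sums of powers of $M$. The coherence problems are lifting problems, and they form such a sum as well. Each of them is therefore an instance of a \emph{generic} problem over a finite set, much as a local branching of a rewriting system is an instance of a minimal one. Generic problems can be solved by search, and their solutions can be instantiated without ever comparing two elements of $M$.

\subsection{Structure of this paper}

We keep the combinatorial argument apart from the homotopical one.
\begin{itemize}
\item Section~\ref{sec:poly} solves lifting problems generically. It only involves sets.
\item Section~\ref{sec:real} turns simplicial sets into types, in a way that respects both colimits and path spaces.
\item Section~\ref{sec:transfer} combines the two, approximates arbitrary types by finite complexes, and proves the main theorem.
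\item Section~\ref{sec:app} contains the applications.
\end{itemize}
We work in the type theory of~\cite{hott}, with univalent universes, pushouts and truncations, and with no further axioms. Sections~\ref{sec:finitary}, \ref{sec:main} and~\ref{sec:complete} are meta-theoretic. All other arguments are internal, and the dimensions that occur in them are variables of type $\N$.

\subsection{Background of the paper}

The theorem is a relative of Barr's theorem~\cite{Barr} and of Friedman's conservativity result~\cite{Friedman}, both of which concern sets. The constructive theory of simplicial sets with decidable degeneracies is due to Henry~\cite{Henry} and to Gambino, Sattler and Szumi{\l}o~\cite{GSS}. That simplicial objects in a free coproduct completion model presheaves of spaces is part of the generalised Elmendorf theorem of~\cite{GHSS}, and Section~\ref{sec:poly} is an effective version of this idea.

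The realisation functor of Section~\ref{sec:real} is only a tool here. It adapts Maunder's proof~\cite{Maunder} of the Kan--Thurston theorem~\cite{KT}, including an embedding trick of Baumslag, Dyer and Heller~\cite{BDH}, and it uses Segal's unravelling of a simplicial set~\cite{Segal}. We rely throughout on W\"arn's results~\cite{Warn}. Our theorem contains Example~\ref{ex:wedge}, but it does not give an independent proof of it.

\section{Generic lifting problems for polynomial complexes}\label{sec:poly}

In this section, we show that lifting problems which are merely solvable over finite structures have chosen solutions over all structures. By a \emph{countable} set, we mean a set with a given bijection to a decidable subset of $\N$. If a decidable predicate on such a set is merely satisfied, then we can compute its least witness \cite[Ex.~3.19]{hott}.

\subsection{Notations for complexes}

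A \emph{complex} is a simplicial set in which every equation of the form $x = s_i d_i x$ is decidable. No other equations are assumed to be decidable. A complex is \emph{finite} if it is given by a finite table of non-degenerate simplices and their faces. A \emph{cofibration} is a map of complexes which is, in each degree, an injection with decidable image.

Complexes are closed under finite limits, as a tuple satisfies $x = s_id_ix$ iff its components do. They are also closed under sums indexed by sets, pushouts along cofibrations, and colimits of sequences of cofibrations. We call these three kinds of colimit \emph{cellular}. In each degree, they are sums of decidable subsets of the given sets, so they are stable under pullback.

We use two standard facts, which hold constructively~\cite{Henry,GSS}. First, by the Eilenberg--Zilber lemma, a cofibration is the composite of a sequence of pushouts of maps $N_n \times \partial\Delta^n \to N_n \times \Delta^n$, for $n = 0,1,\ldots$ and sets $N_n$. Induction on the dimension then gives \emph{cell induction}: a property which holds for all $\Delta^n$ and is closed under cellular colimits holds for all complexes. Second, call a map \emph{anodyne} if it is the composite of a sequence of pushouts of sums of horn inclusions. For a cofibration $K \to L$ and $\varepsilon \in \{0,1\}$, the inclusion
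\begin{equation}\label{eq:prism}
(K \times \Delta^1) \cup (L \times \{\varepsilon\}) \to L \times \Delta^1
\end{equation}
is anodyne, by the usual decomposition of prisms.

Let $p : E \to K$ be a map of complexes. We write $E_v$ for its fibre over a vertex $v$. A \emph{horn problem} for $p$ is a lifting problem against some $\Lambda^n_i \to \Delta^n$, and a \emph{boundary problem of dimension $n$} is one against $\partial\Delta^n \to \Delta^n$. We call $p$ a \emph{fibration} if it comes with a chosen solution for every horn problem, and a \emph{trivial fibration} if it comes with one for every boundary problem. A complex is \emph{Kan} if its map to $\Delta^0$ is a fibration.

\begin{lemma}\label{lem:homotopies}
A trivial fibration is a simplicial homotopy equivalence. For a fibration $E \to \Delta^n$, the fibres over the first and the last vertex are deformation retracts of $E$.
\end{lemma}
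\begin{proof}
Let $p : E \to K$ be a trivial fibration. Lifting against $\emptyset \to K$ gives a section $s$, and lifting against $E \times \partial\Delta^1 \to E \times \Delta^1$ gives a homotopy between $sp$ and the identity.

If $v$ is the first or last vertex, then $\Delta^n$ deforms onto $v$ by a homotopy which fixes $v$. We lift this homotopy against the map \eqref{eq:prism} for the cofibration $E_v \to E$, prescribing the identity at the appropriate end and the constant homotopy on $E_v$. The other end is a retraction onto $E_v$.
\end{proof}

For a vertex $v$ of $K$, the \emph{slice} $K_{/v}$ is the complex whose $m$-simplices are the $(m+1)$-simplices of $K$ with last vertex $v$. The last face gives a map $K_{/v} \to K$.

\begin{lemma}\label{lem:slice}
The slice $K_{/v}$ is simplicially contractible. If $p : E \to K$ is a fibration and $e$ is a vertex of $E$, then
\begin{equation}
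p_e : E_{/e} \to E \times_K K_{/p(e)}
\end{equation}
is a fibration. Its boundary problems of dimension $m$ are those boundary problems of dimension $m+1$ for $p$ whose last vertex is $e$, and they have the same solutions.
\end{lemma}
\begin{proof}
The contraction sends an $m$-simplex $x$ and a map $\alpha : [m] \to [1]$ to $x \circ \beta$. Here, $\beta : [m+1] \to [m+1]$ fixes the $i$ with $\alpha(i) = 0$ and sends everything else to $m+1$. A lifting problem for $p_e$ against $A \subseteq \Delta^m$ is one for $p$ against $(A * \Delta^0) \cup \Delta^m \subseteq \Delta^{m+1}$ with last vertex $e$. This subcomplex is $\Lambda^{m+1}_i$ if $A = \Lambda^m_i$, and $\partial\Delta^{m+1}$ if $A = \partial\Delta^m$.
\end{proof}

\subsection{Structures and polynomial sets}

We fix a category $\CC$ with a countable set of objects, explicitly enumerated finite hom-sets, and chosen finite colimits.

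\begin{definition}[structure]
A \emph{structure} is a functor $X : \CC^{\mathrm{op}} \to \mathsf{Set}$ which takes finite colimits to limits. We write $X^A$ for its value at $A$, and call the elements of this set \emph{maps from $A$ to $X$}. The objects of $\CC$, viewed as representable functors, are the \emph{finite structures}.
\end{definition}

\begin{example}\label{ex:structures}
If $\CC$ is the category of standard finite sets, then a structure is a set, and $X^A$ is a power of it. If $\CC$ consists of standard finite sets with a decidable binary relation, then every set with a proposition-valued relation is a structure, and $X^A$ is the set of maps that preserve the relation. Finite diagrams of sets are treated similarly.
\end{example}

A \emph{polynomial set} is a family $P = (A_i)_{i : I}$ of finite structures, indexed by a countable set. Its \emph{value} at a structure $X$ is
\begin{equation}
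P(X) \defeq \Sigma(i : I).\, X^{A_i}.
\end{equation}
For instance, $\mathsf{List}(M + M)$ is the value at $M$ of a polynomial set. A map from $(A_i)_{i:I}$ to $(B_j)_{j:J}$ consists of a function $\varphi : I \to J$ and morphisms $B_{\varphi(i)} \to A_i$. By the Yoneda lemma, this is the same as a natural transformation between the values at finite structures. A \emph{summand} of $P$ is its restriction to a decidable subset of $I$.

Polynomial sets have countable sums and finite limits. The terminal one is given by the initial object of $\CC$, and a pullback is computed by a pullback of index sets and pushouts in $\CC$. Evaluation at any structure preserves these sums and limits.

\subsection{Polynomial complexes}

\begin{definition}[polynomial complex]
A \emph{polynomial complex} is a simplicial object in polynomial sets in which every degeneracy operator is an isomorphism onto a summand. A map of polynomial complexes is a \emph{cofibration} if, in each degree, it is an isomorphism onto a summand.
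\end{definition}

The values of polynomial complexes are complexes, and the values of cofibrations are cofibrations. Polynomial sets and finite complexes are polynomial complexes in the evident way.

\begin{lemma}\label{lem:closure}
Polynomial complexes have finite limits, countable sums, pushouts along cofibrations, and colimits of sequences of cofibrations. Evaluation at any structure preserves all of these.
\end{lemma}
\begin{proof}
Limits are computed degreewise. In a pullback, $s_i$ is an isomorphism onto the summand on which both components lie in the image of $s_i$, as we can check at finite structures. The colimits are degreewise countable sums of summands, so they exist in polynomial sets and are preserved by evaluation. In a pushout $K' \sqcup_K L$ along a cofibration $K \to L$, the image of $s_i$ consists of its image in $K'$ and of the part of its image in $L$ which lies outside of $K$. This is a summand. For sums and sequences, membership in the image of $s_i$ is decided in the first term that contains the simplex.
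\end{proof}

\begin{lemma}\label{lem:factor}
Let $n \geq -2$ be an integer or $\infty$. Every map $K \to L$ of polynomial complexes has a factorisation $K \to E \to L$ such that, for every structure $X$:
\begin{enumerate}
\item $K(X) \to E(X)$ is the composite of a sequence of pushouts of sums of horn inclusions and of boundary inclusions of dimension at least $n+2$;
\item $E(X) \to L(X)$ is a fibration, with chosen solutions for all boundary problems of dimension at least $n+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We run the small object argument, starting with $E^0 \defeq K$. For each of the listed inclusions $A \subseteq \Delta^m$, the lifting problems for $E^k \to L$ form a finite limit of polynomial sets, hence a polynomial set $P$. We obtain $E^{k+1}$ by attaching all the complexes $P \times \Delta^m$ along $P \times A$, and we let $E$ be the colimit. By Lemma~\ref{lem:closure}, this construction commutes with evaluation, which gives (1). A problem for $E(X) \to L(X)$ involves finitely many simplices, so we can compute the least $k$ for which it lies in $E^k(X)$. We solve it by the simplex attached for it in $E^{k+1}(X)$.
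\end{proof}

\subsection{From finite structures to all structures}

The following observation is the reason why undecidable equality does no harm.

\begin{theorem}\label{thm:generic}
Let $p : E \to L$ be a map of polynomial complexes, and let $X$ be a structure. Assume that, for every finite $A$ which has a map to $X$, every boundary problem for $p(A)$ merely has a solution. Then, $p(X)$ is a trivial fibration.
\end{theorem}
\begin{proof}
The boundary problems of dimension $n$ form a polynomial set $P = (A_i)_{i:I}$, and taking the boundary and the image of a simplex is a map $E_n \to P$ of polynomial sets. Let $(i,x) : P(X)$ be a problem. Since $x$ is a map from $A_i$ to $X$, the generic problem $(i,\id) : P(A_i)$ merely has a solution in $E_n(A_i)$. The sets $E_n(A_i)$ and $P(A_i)$ are countable, so being a solution is decidable. Let $(j,u)$ be the least solution. By naturality, $(j, x \circ u) : E_n(X)$ solves $(i,x)$.
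\end{proof}

\section{A translation from complexes to types}\label{sec:real}

To use Theorem~\ref{thm:generic}, we need to associate a type with each complex. The naive induction over skeleta asks for one more level of coherence at every step. We avoid this by gluing 1-types instead of simplices, so that only finitely much coherence is involved, and by removing the superfluous loops at the end.

\subsection{Faithful maps and an acyclic type}

We call a map of 1-types \emph{faithful} if its fibres are sets or, equivalently, if it is injective on all loop spaces. Faithful maps compose, and if $gf$ is faithful, then so is $f$. We import two results.

\begin{theorem}[W\"arn~\cite{Warn}]\label{thm:warn}
If $B \leftarrow A \to C$ are faithful maps of 1-types, then the pushout $B \sqcup_A C$ is a 1-type, and the maps from $B$ and $C$ into it are faithful. \qed
\end{theorem}

\begin{theorem}[Buchholtz, de Jong and Rijke~\cite{BJR}]\label{thm:higman}
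There is a pointed 1-type $H$, the classifying type of Higman's group, whose suspension is contractible and which admits a faithful pointed map $\Sph^1 \to H$. \qed
\end{theorem}

As the suspension of $H$ is contractible, the inclusion of constant maps $Z \to (H \to Z)$ is an embedding for every type $Z$. We call a map $H \to Z$ \emph{null} if it has a preimage under this inclusion. This is a proposition. We say that $g : U \to Z$ is \emph{$H$-trivial} if $g \circ h$ is null for every $h : H \to U$. A type $U$ is \emph{negligible} if, for every $Z$, the inclusion of constant maps is an equivalence between $Z$ and the type of $H$-trivial maps $U \to Z$.

\begin{lemma}\label{lem:double}
Let $c : C \to U$ be a faithful map of 1-types, and set $U' \defeq U \sqcup_C (H \times C)$. Then, $U'$ is a 1-type, and there is a faithful map $U \sqcup_C U \to U'$. If $U$ is negligible, then so is $U'$.
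\end{lemma}
\begin{proof}
By Theorem~\ref{thm:warn}, both $U'$ and $P \defeq U \sqcup_C (\Sph^1 \times C)$ are 1-types, and $\Sph^1 \times C \to P$ is faithful. Since $U'$ is the pushout of this map and of the faithful map $\Sph^1 \times C \to H \times C$, the map $P \to U'$ is faithful.

The type $P$ is the coequaliser of $c$ with itself. Let $\tilde P \to P$ be the double cover whose sheets are swapped along the path constructor; it is a faithful map. By flattening, $\tilde P$ consists of two copies of $U$ joined by two cylinders on $C$. In other words, it is the pushout of $U \sqcup_C U \leftarrow C + C \to C$. Both legs are faithful, and hence so is $U \sqcup_C U \to \tilde P$. The composite $U \sqcup_C U \to \tilde P \to P \to U'$ is the required map.

Pushing out the projection $H \times C \to C$ gives a retraction $r : U' \to U$. Precomposition with $r$ identifies the maps $U \to Z$ with those maps $U' \to Z$ which are null on each $H \times \{x\}$. Every $H$-trivial map is of this kind. As $r$ has a section, $g \circ r$ is $H$-trivial iff $g$ is. This proves the last claim.
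\end{proof}

\subsection{Coloured complexes as 1-types}

Let $\Col$ be the poset of non-empty finite subsets of $\N$. We list its elements as $\sigma_0, \sigma_1, \ldots$ in the order of their binary codes, so that subsets come first. A \emph{coloured complex} is a presheaf of sets on $\Col$. We write $y\sigma$ for a representable presheaf, $\partial\sigma \subseteq y\sigma$ for the part over the proper subsets of $\sigma$, and $M^{<j}$ for the part of $M$ over $\sigma_0, \ldots, \sigma_{j-1}$. There is a pushout of presheaves
\begin{equation}\label{eq:attach}
\begin{tikzcd}
M(\sigma_j) \times \partial\sigma_j \arrow[r] \arrow[d] & M(\sigma_j) \times y\sigma_j \arrow[d] \\
M^{<j} \arrow[r] & M^{<j+1}.
\end{tikzcd}
\end{equation}
We regard decidable downward closed subsets of $\Col$ as subpresheaves of the terminal presheaf $\unit$.

A diagram of 1-types over a category is a pseudofunctor. Such diagrams, their cocones into 1-types, and their colimits in 1-types are all described by finitely many levels of data. Given a diagram $U$ over $\Col$, with $U_j \defeq U(\sigma_j)$, we let $\BB(M)$ be the colimit in 1-types of $(\sigma,x) \mapsto U(\sigma)$ over the category of elements of $M$. This is a pseudofunctor in $M$. We set
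\begin{equation}
C_j \defeq \BB(\partial\sigma_j) \qquad\text{and}\qquad T_j \defeq \BB(\unit^{<j}).
\end{equation}
These two types only depend on the restriction of $U$ to $\sigma_0, \ldots, \sigma_{j-1}$. To extend this restriction to $\sigma_j$ is to give a 1-type $U_j$ and a map $c_j : C_j \to U_j$.

Comparing cocones, we see that $\BB(y\sigma_j) \simeq U_j$, that $\BB$ preserves sums indexed by sets, and that $\BB(M)$ is the sequential colimit of the $\BB(M^{<j})$. For the last point, recall that sequential colimits of 1-types are 1-types~\cite{SDR}. We also see that $\BB$ takes \eqref{eq:attach} to a pushout \emph{in 1-types}. We now choose $U$ such that this is a pushout in all types.

\begin{lemma}\label{lem:sub}
If $c_0, \ldots, c_{j-1}$ are faithful, then $\BB(S) \to \BB(S')$ is faithful for all decidable downward closed $S \subseteq S' \subseteq \{\sigma_0, \ldots, \sigma_{j-1}\}$. In particular, $C_j \to T_j$ is faithful.
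\end{lemma}
\begin{proof}
We use induction on the size of $S'$. If $S \neq S'$, we pick a maximal element $\sigma_i$ of $S' \setminus S$. It is maximal in $S'$, and we let $S''$ be the result of removing it. By the induction hypothesis, the maps from $\BB(S)$ and from $C_i$ to $\BB(S'')$ are faithful. Comparing cocones, $\BB(S')$ is the pushout in 1-types of $\BB(S'') \leftarrow C_i \to U_i$. Thus, $\BB(S'') \to \BB(S')$ is faithful by Theorem~\ref{thm:warn}.
\end{proof}

\begin{lemma}\label{lem:diagram}
There is a diagram $U$ for which all $c_j$ are faithful and all $U_j$ are negligible. For this diagram, $\BB$ takes \eqref{eq:attach} to a pushout of types.
\end{lemma}
\begin{proof}
By recursion on $j$, we construct the diagram on $\sigma_0, \ldots, \sigma_{j-1}$, together with a negligible 1-type $U_j$ and a faithful map $e_j : T_j \to U_j$. We start with $U_0 \defeq \unit$, noting that $T_0$ is empty.

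In the step, we let $c_j$ be the composite $C_j \to T_j \to U_j$. It is faithful by Lemma~\ref{lem:sub}. By Theorem~\ref{thm:warn}, we have $T_{j+1} \simeq T_j \sqcup_{C_j} U_j$, and $T_j \to T_{j+1}$ is faithful. Pushing out $e_j$ along this map gives a faithful map $T_{j+1} \to U_j \sqcup_{C_j} U_j$. Lemma~\ref{lem:double} now provides $U_{j+1}$ and $e_{j+1}$.

For the second claim, consider the span $\BB(M^{<j}) \leftarrow M(\sigma_j) \times C_j \to M(\sigma_j) \times U_j$. Its right leg is faithful. The composite of its left leg with $\BB(M^{<j}) \to T_j$ is the projection to $C_j$, followed by $C_j \to T_j$. As $M(\sigma_j)$ is a set, this composite is faithful, and so is the left leg. By Theorem~\ref{thm:warn}, the pushout of the span is already a 1-type.
\end{proof}

\subsection{Removing the auxiliary loops}

We fix the diagram of Lemma~\ref{lem:diagram}. For a coloured complex $M$, consider the 1-type
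\begin{equation}
\VV(M) \defeq \Sigma(\sigma : \Col).\, M(\sigma) \times (H \to U(\sigma)),
\end{equation}
and let $\RR(M)$ be the pushout of the evaluation and the projection
\begin{equation}\label{eq:span}
\BB(M) \leftarrow H \times \VV(M) \to \VV(M).
\end{equation}
Since being null is a proposition, the type of maps $\RR(M) \to Z$ is a subtype of $\BB(M) \to Z$. It consists of the maps that are $H$-trivial on the copy of $U(\sigma)$ belonging to each $x : M(\sigma)$.

\begin{remark}[coherence]\label{rem:coherence}
The span \eqref{eq:span} is a pseudofunctor from coloured complexes to spans of 1-types, and all its further coherences are automatic. Consequently, $\RR$ takes commutative diagrams of any fixed finite shape, and sequences of such diagrams, to coherent diagrams of types. Each induction below uses diagrams of one fixed shape only.
\end{remark}

\begin{lemma}\label{lem:R}
The types $\RR(y\sigma)$ are contractible. The functor $\RR$ preserves sums indexed by sets, sequential colimits, and pushouts along maps that are objectwise decidable injections.
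\end{lemma}
\begin{proof}
The first claim says that $U(\sigma)$ is negligible. We know that $\BB$ preserves sums, the pushouts \eqref{eq:attach}, and the colimit of the sequence $M^{<j}$. In each of these cases, every element of the colimit comes from one of the pieces. Hence a map out of the colimit satisfies the $H$-triviality conditions iff its restrictions to the pieces do, and $\RR$ preserves these colimits as well.

Now let $M_\bullet$ be a pushout square or a sequential colimit diagram as in the statement. Each $M_\bullet(\sigma)$ is a colimit diagram of types, and so is its product with any fixed type. By \eqref{eq:attach}, the diagram $\RR(M_\bullet^{<j+1})$ is the pushout of
\[
\RR(M_\bullet^{<j}) \leftarrow M_\bullet(\sigma_j) \times \RR(\partial\sigma_j) \to M_\bullet(\sigma_j) \times \RR(y\sigma_j).
\]
Colimits commute with colimits. By induction, every $\RR(M_\bullet^{<j})$ is therefore a colimit diagram, and so is their sequential colimit $\RR(M_\bullet)$.
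\end{proof}

\subsection{Realising complexes}

A complex $K$ determines a coloured complex $K^c$. If $\sigma$ has $n+1$ elements, we set $K^c(\sigma) \defeq K_n$, and restriction is given by the face maps. The \emph{realisation} of $K$ is
\begin{equation}
|K| \defeq \RR(K^c).
\end{equation}

\begin{lemma}\label{lem:real}
Realisation has the following properties.
\begin{enumerate}
\item It preserves cellular colimits and finite products.
\item The types $|\Delta^n|$ and $|\Lambda^n_i|$ are contractible, and $|\partial\Delta^n| \simeq \Sph^{n-1}$.
\item It takes anodyne maps and simplicial homotopy equivalences to equivalences.
\item The map $K_0 \to |K|$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Cellular colimits are preserved by Lemma~\ref{lem:R}.

Let $K$ be the nerve of a finite poset $Q$ with a greatest element $\top$. Then, $K^c$ comes from the simplicial complex on $\N \times Q$ whose simplices are the graphs of monotone maps $\sigma \to Q$. In it, a union $S_1 \cup \cdots \cup S_r$ of $r \geq 1$ simplices with a common vertex is sent to a contractible type. Indeed, one simplex is a representable presheaf. For $r > 1$, we glue $S_r$ to the union of the others along $\bigcup_{i<r} (S_i \cap S_r)$, and the induction hypothesis applies to all three pieces.

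Let $M_k \subseteq K^c$ be the part with $\sigma \subseteq \{0, \ldots, k-1\}$. Between $M_k$ and $M_{k+1}$ lies the union $M'_k$ of all simplices of $M_{k+1}$ that contain the vertex $(k,\top)$. Thus, $|K|$ is the sequential colimit of the contractible types $\RR(M'_k)$, and it is contractible.

This applies to $\Delta^n$ and to $\Delta^m \times \Delta^n$. Cell induction in each variable then shows that $|K \times L| \to |K| \times |L|$ is an equivalence. A horn is a union of faces with a common vertex, so the above induction on $r$ shows that $|\Lambda^n_i|$ is contractible. As $\partial\Delta^{n+1}$ is a horn glued to $\Delta^n$ along $\partial\Delta^n$, its realisation is the suspension of $|\partial\Delta^n|$. This proves (1) and (2), which imply (3). Point (4) follows by cell induction.
\end{proof}

\subsection{Fibrations and path spaces}

\begin{lemma}\label{lem:pullback}
Realisation preserves pullbacks of fibrations.
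\end{lemma}
\begin{proof}
Call a complex $K$ \emph{good} if, for every fibration $E \to K$ and every vertex $v$, the canonical map from $|E_v|$ to the fibre of $|E| \to |K|$ over $v$ is an equivalence. If $K$ and $L$ are good, then the pullback of a fibration along any map $L \to K$ is preserved. This is because the realised square induces equivalences on the fibres over the vertices of $L$, which suffices by Lemma~\ref{lem:real}(4). We show by cell induction that every complex is good.

For $\Delta^n$, we need that $|E_v| \to |E|$ is an equivalence. For the first and the last vertex, this is Lemma~\ref{lem:homotopies}. For another vertex $v$, let $E'$ be the part of $E$ over the edge from the first vertex $u$ to $v$. The maps $|E_u| \to |E'|$, $|E_v| \to |E'|$ and $|E_u| \to |E|$ are equivalences, and the claim follows by two-out-of-three.

Sums of good complexes are good. Let $K$ be a cellular pushout or sequential colimit of good complexes $K^i$, and let $E \to K$ be a fibration. Then, $E$ is the cellular colimit of its pullbacks $E^i$. By the first paragraph, the transformation $|E^i| \to |K^i|$ is cartesian. By descent, each $|E^i| \to |K^i|$ is a pullback of $|E| \to |K|$. Since every vertex of $K$ comes from some $K^i$, the complex $K$ is good.
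\end{proof}

For vertices $u, v$ of a Kan complex $K$, we write $K(u,v)$ for the fibre of $K_{/v} \to K$ over $u$. By Lemmas~\ref{lem:slice} and~\ref{lem:pullback}, this is a Kan complex, and we have a natural equivalence
\begin{equation}\label{eq:paths}
|K(u,v)| \simeq (u =_{|K|} v).
\end{equation}
Recall that a map is \emph{$\infty$-connected} if it is $n$-connected for all $n$.

\begin{lemma}\label{lem:detect}
Let $p : E \to K$ be a fibration.
\begin{enumerate}
\item If $|p|$ is $\infty$-connected, then every boundary problem for $p$ merely has a solution.
\item If $p$ has chosen solutions for all boundary problems of dimension at least $n+2$, then $|p|$ is $n$-truncated.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we use induction on the dimension, for all $p$ at once. A problem of dimension $0$ is a vertex $v$ of $K$. As $|E_v|$ is a fibre of $|p|$, it is merely inhabited, so $E_v$ merely has a vertex. A problem of dimension $m+1$ is a problem of dimension $m$ for one of the fibrations $p_e$ of Lemma~\ref{lem:slice}. The domain of $|p_e|$ is contractible. By Lemma~\ref{lem:pullback}, its codomain is a fibre of $|p|$ and hence $\infty$-connected. Thus, $|p_e|$ is $\infty$-connected, and the induction hypothesis applies.

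For (2), we can pass to fibres and assume $K = \Delta^0$. The case $n = -2$ follows from Lemma~\ref{lem:homotopies}. Otherwise, each $E(u,v)$ has chosen solutions in dimensions at least $n+1$, by Lemma~\ref{lem:slice}. By induction and \eqref{eq:paths}, the path spaces between vertices of $|E|$ are $(n-1)$-types. This suffices by Lemma~\ref{lem:real}(4).
\end{proof}

The last lemma of this section is only needed for inputs that are arbitrary types.

\begin{lemma}\label{lem:cone}
Let $K$ be a finite complex and $\alpha : \Sph^m \to |K|$ a map, where $m \geq -1$. There merely exists a cofibration $K \to L$ of finite complexes such that $|L|$, as a type under $|K|$, is the mapping cone of $\alpha$.
\end{lemma}
\begin{proof}
For $m = -1$, we add a vertex. For $m = 0$, we can assume that $\alpha$ is a pair of vertices, and we add an edge. Let $m \geq 1$ and $S \defeq \Delta^m/\partial\Delta^m$, so that $|S| \simeq \Sph^m$.

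For a Kan complex $Y$ with base vertex $v$, set $\Omega Y \defeq Y(v,v)$. The vertices of $\Omega^m Y$ are the pointed maps $a : S \to Y$. By \eqref{eq:paths} and Lemma~\ref{lem:real}(4), we get a natural surjection $\lambda$ from these maps onto $\pi_m|Y|$. Let $i : S \to \hat S$ be an anodyne map to a Kan complex, obtained by the small object argument, and let $u : \pi_m|S|$ correspond to $\lambda(i)$. Every $a$ extends along $i$, so naturality gives $\lambda(a) = |a|_*(u)$. For $Y = \hat S$, surjectivity now says that an endomorphism of $\pi_m|S| \simeq \mathbb Z$ sends $u$ to a generator. Hence $u$ is a generator, and it is represented by an equivalence $\Sph^m \simeq |S|$.

We can assume that $\alpha$ sends the base point to a vertex. Apply the above to the Kan complex $Y$ which the small object argument builds from $K$. In $|Y|$, the map $\alpha$ is merely homotopic to some $|a| \circ u$. Each attached horn depends on finitely many earlier ones, so $a$ lands in a complex $K' \subseteq Y$ obtained from $K$ by finitely many horn attachments. The maps $|K| \to |K'| \to |Y|$ are equivalences. We obtain $L$ by gluing the cone $(S \times \Delta^1)/(S \times \{1\})$ to $K'$ along $a$.
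\end{proof}

\section{A transfer theorem in homotopy type theory}\label{sec:transfer}

\subsection{Transfer for polynomial complexes}

By a \emph{$\Pi^0_2$ statement}, we mean a proposition of the form
\begin{equation}
\Pi(k : \N).\, \trunc{-1}{\Sigma(l : \N).\, t(k,l) = 0}
\end{equation}
with $t : \N \to \N \to \N$. We call it a \emph{sentence} if $t$ is a closed term.

Let $f : K \to L$ be a map of polynomial complexes, and let $p : E \to L$ be its second factor from Lemma~\ref{lem:factor} for $n = \infty$. We write $\theta(f)$ for the statement that, for all finite $A$, every boundary problem for $p(A)$ merely has a solution. The problems and the candidate solutions form countable sets, so this is a $\Pi^0_2$ statement.

\begin{theorem}\label{thm:poly}
Let $f : K \to L$ be a map of polynomial complexes.
\begin{enumerate}
\item Let $X$ be a structure. If $|f(A)|$ is $\infty$-connected for every finite $A$ which has a map to $X$, then $|f(X)|$ is an equivalence.
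\item The map $|f(A)|$ is $\infty$-connected for all finite $A$ iff $\theta(f)$ holds, iff $|f(X)|$ is an equivalence for all structures $X$.
\item Let $X$ be a structure. If $|K(A)|$ is an $n$-type for every finite $A$ which has a map to $X$, then $|K(X)|$ is an $n$-type.
\end{enumerate}
\end{theorem}
\begin{proof}
The first factor of $f$ is anodyne at every structure, so we can replace $|f|$ by $|p|$. If $|p(A)|$ is $\infty$-connected, then the boundary problems for $p(A)$ are merely solvable, by Lemma~\ref{lem:detect}(1). If they are merely solvable for all $A$ that map to $X$, then $p(X)$ is a trivial fibration, by Theorem~\ref{thm:generic}. In that case, $|p(X)|$ is an equivalence by Lemmas~\ref{lem:homotopies} and~\ref{lem:real}. This proves (1) and (2).

For (3), consider the factorisation of Lemma~\ref{lem:factor} for an integer $n$. At every structure, its second map has an $n$-truncated realisation by Lemma~\ref{lem:detect}(2). Its first map has an $n$-connected realisation. Indeed, $\Sph^{k-1}$ is $n$-connected for $k \geq n+2$, and $n$-connected maps are closed under sums, pushouts and composites of sequences. Factoring $K \to \Delta^0$ in this way, we get a map $K \to E$ whose realisation at every $X$ is the $n$-truncation of $|K(X)|$. We apply (1) to this map.
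\end{proof}

\subsection{Approximating arbitrary types}

An arbitrary type need not be the realisation of a complex. Semantically, it is a filtered colimit of finite complexes, but we cannot state this. What we can keep is a diagram over a \emph{graph}, which involves no coherences, together with the property that every lifting problem is solved after finitely many steps.

We fix a graph, given by a type of \emph{stages} and a type of edges between any two stages. A \emph{system} $G$ consists of a type $G_w$ for each stage and a function for each edge. A map of systems consists of a function for each stage and a commuting square for each edge. Pullbacks, pushouts, sums and $n$-images of systems are computed stagewise.

\begin{definition}[dense map]
A map of systems $f : G \to G'$ is \emph{eventually surjective} if, for every stage $w$ and every $y : G'_w$, there merely is a finite sequence of edges from $w$ to some $w'$ which carries $y$ into the image of $f_{w'}$. Every map is \emph{$0$-dense}. The map $f$ is \emph{$(n+1)$-dense} if it is eventually surjective and its diagonal $\Delta f : G \to G \times_{G'} G$ is $n$-dense. It is \emph{dense} if it is $n$-dense for all $n$.
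\end{definition}

\begin{lemma}\label{lem:dense}
Dense maps have the following properties.
\begin{enumerate}
\item The $n$-dense maps are closed under base change, composition and sums.
\item If the base change of $f$ along an eventually surjective map is $n$-dense, then so is $f$.
\item Let $gf$ be $n$-dense. If $f$ is $n$-dense, then so is $g$. If $g$ is $(n+1)$-dense, then $f$ is $n$-dense.
\item A map of cospans which is $n$-dense at the ends and $(n+1)$-dense in the middle induces an $n$-dense map of pullbacks.
\item Let $S \to D$ and $S' \to D'$ be stagewise surjective, and let $S \to S'$ and $D \to D'$ complete them to a commuting square. If $S \to S'$ is $(n+1)$-dense and $S \times_D S \to S' \times_{D'} S'$ is $n$-dense, then $D \to D'$ is $(n+1)$-dense.
\end{enumerate}
\end{lemma}
\begin{proof}
Eventually surjective maps are closed under base change, composition and sums. If $gf$ is eventually surjective, then so is $g$. Diagonals commute with base change and sums. Moreover, $\Delta(gf) = h \circ \Delta f$, where $h$ is the base change of $\Delta g$ along a composite of two base changes of $f$. Points (1), (2) and the first half of (3) follow from these facts, in this order, by induction on $n$.

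For the second half of (3), we factor $f$ through its graph. This writes it as a base change of $\Delta g$ followed by a base change of $gf$.

For (4), we use the factorisation $B \times_A C \to B \times_{A'} C \to B' \times_{A'} C'$. The first map is a base change of the diagonal of $A \to A'$. The second is a composite of base changes of $B \to B'$ and $C \to C'$.

In (5), the map $D \to D'$ is eventually surjective because $S \to S' \to D'$ is. In the factorisation
\[
S \times_D S \to S \times_{D'} S \to S' \times_{D'} S',
\]
the second map is $(n+1)$-dense by (1), so the first is $n$-dense by (3). The first map is the base change of the diagonal of $D \to D'$ along a stagewise surjection, and we conclude by (2).
\end{proof}

For pushouts, we need the \emph{zigzag construction}~\cite[Sec.~3]{Warn}. Let $D$ be the pushout of $B \leftarrow A \to C$, and let $Q \leftarrow P \to R$ be a span over this span, with pushout $S$. One step of the construction replaces it by
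\begin{equation}\label{eq:zigzag}
Q \leftarrow Q \times_B A \to (Q \times_B A) \sqcup_P R.
\end{equation}
The next step does the same on the other side, and the two kinds of step alternate. W\"arn's theorem states that the sequential colimits of the left and the right ends are $S \times_D B$ and $S \times_D C$.

\begin{lemma}\label{lem:dense-closed}
A map of cospans, spans or arrows whose components are dense induces a dense map of pullbacks, pushouts or $k$-images, respectively.
\end{lemma}
\begin{proof}
Pullbacks are covered by Lemma~\ref{lem:dense}(4).

For pushouts, we show by induction on $n$ that a map of spans with $n$-dense components induces an $n$-dense map $D \to D'$. The case $n = 0$ is trivial. Assume the claim for $n$. It then holds for sequential colimits too, as these are pushouts of sums. Let the components be $(n+1)$-dense. We run the zigzag construction on both spans, starting from $B \leftarrow \emptyset \to C$ and its primed version, so that $S = B + C$. The state of this recursion is a diagram of systems of a fixed finite shape. By Lemma~\ref{lem:dense}(4) and the induction hypothesis, each step \eqref{eq:zigzag} keeps the three comparison maps $n$-dense. Passing to the colimit, we see that $S \times_D S \to S' \times_{D'} S'$ is $n$-dense. Lemma~\ref{lem:dense}(5) completes the step.

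Finally, let $D$ be the $k$-image of $S \to T$, and let $D'$ be that of $S' \to T'$. We use induction on $k$. For $k = -2$, we have $D = T$. Otherwise, $S \to D$ is surjective, and $S \times_D S$ is the $(k-1)$-image of $S \to S \times_T S$ by \cite[Thm.~7.3.12]{hott}. By induction, $S \times_D S \to S' \times_{D'} S'$ is dense, and Lemma~\ref{lem:dense}(5) applies again.
\end{proof}

Let $\Gamma$ be a finite graph without directed cycles, and let $X$ be a $\Gamma$-diagram of types. We now specify the graph of stages. A stage is a $\Gamma$-diagram $K$ of finite complexes with a map of diagrams $\varphi : |K| \to X$. An edge from $(K,\varphi)$ to $(K',\varphi')$ is a map $\iota : K \to K'$ with a path $\varphi' \circ |\iota| = \varphi$. The empty diagram is a stage.

\begin{lemma}\label{lem:generator}
For each vertex $v$ of $\Gamma$, the maps $\varphi_v$ form a dense map from the system $(K,\varphi) \mapsto |K_v|$ to the constant system $X_v$.
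\end{lemma}
\begin{proof}
An element of the codomain of the $(m+1)$-fold diagonal is a map $\alpha : \Sph^m \to |K_v|$ together with an extension $\psi$ of $\varphi_v$ to the mapping cone of $\alpha$. By Lemma~\ref{lem:cone}, we can assume that this cone is $|L|$ for a cofibration $K_v \to L$ of finite complexes. We define $K'_u$ by gluing one copy of $L$ to $K_u$, along $K_v$, for each directed path from $v$ to $u$. There are finitely many such paths, and $K'_v = L$. The diagram $|K'|$ is the pushout of $|K|$ along the map of free diagrams generated by $|K_v| \to |L|$ at $v$. Hence $\varphi$ and $\psi$ define a map $\varphi' : |K'| \to X$ which extends $\varphi$. At the stage $(K',\varphi')$, the tip of the cone is a preimage of the given element.
\end{proof}

\subsection{Finitary constructions}\label{sec:finitary}

To quantify over constructions, we move to the meta-theory. For a context $\Xi$, let $\EE_\Xi$ be the $\infty$-category presented by the syntactic category of types in $\Xi$. It is locally cartesian closed~\cite{Kapulkin}, and the empty type and the pushout types give it finite colimits. Substitution preserves finite limits, finite colimits and $n$-images.

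We consider two kinds of input. In both cases, $\EE$ denotes the $\infty$-category of types in the context of a variable input $X$, and all data other than $X$ are given by closed terms.
\begin{enumerate}[(a)]
\item The input $X$ is a structure for $\CC$. The \emph{generators} are given by the functor $P \mapsto P(X)$ from polynomial sets to $\EE$.
\item The input $X$ is a $\Gamma$-diagram of types. The \emph{generators} are this diagram, and the functor which includes countable sets as constant types.
\end{enumerate}

\begin{definition}[finitary construction]\label{def:finitary}
A functor of $\infty$-categories $\GG \to \EE_\Xi$ is \emph{closed} if:
\begin{itemize}
\item $\GG$ has finite limits and finite colimits, and the functor preserves them;
\item the functor reflects equivalences;
\item for each $n$, every map of $\GG$ has a factorisation which is sent to an $n$-connected map followed by an $n$-truncated one.
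\end{itemize}
A \emph{fragment} is a closed functor $\GG \to \EE$ through which the generators factor. A type or a map of $\EE$ is \emph{finitary} if, up to equivalence, it comes from every fragment.
\end{definition}

This is the usual way of describing the smallest class closed under some operations. To see that a type is finitary, one repeats its construction in an arbitrary fragment. Path types, $\Sigma$-types, pushouts and the maps given by their eliminators are determined by finite limits and colimits. A family defined on a pushout by descent is the map of pushouts induced by a map of spans. A map that has been proved to be an equivalence may be inverted. The eliminator of a truncation is available as well: for $A \to B$ with $B$ an $n$-type, the $n$-image of $A \to \trunc nA \times B$ projects to $\trunc nA$ by an equivalence, which we can invert.

In particular, $W(M)$ from Example~\ref{ex:wedge} is finitary. So are its iterated loop spaces, its homotopy groups, and the map $W(M) \to \trunc1{W(M)}$.

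\begin{lemma}\label{lem:fragment}
For inputs of kind (a), there is a fragment $\PP \to \EE$ in which every map is equivalent to one that comes from a map of polynomial complexes.
\end{lemma}
\begin{proof}
Let $\PP_0$ be the ordinary category whose objects are closed terms for polynomial complexes, and whose morphisms are closed terms for maps, up to provable equality. The span \eqref{eq:span} gives a functor from $\PP_0$ to spans in the $(2,1)$-category of 1-truncated objects of $\EE$. Taking pushouts, we obtain a functor $\PP_0 \to \EE$ with $K \mapsto |K(X)|$. Call a map a \emph{weak equivalence} if this functor inverts it. Let $\PP$ be the localisation of $\PP_0$ at the weak equivalences.

Call a map of $\PP_0$ a \emph{fibration} if its values can be equipped with the structure of a fibration, uniformly in $X$. Fibrations are closed under composition and pullback, and realisation preserves their pullbacks by Lemma~\ref{lem:pullback}. In particular, fibrations that are weak equivalences are stable under pullback. By Lemma~\ref{lem:factor}, every map is a weak equivalence followed by a fibration. Thus, $\PP_0$ is a category with weak equivalences and fibrations in the sense of \cite[Sec.~7.4]{Cisinski}.

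For such a category, the following holds by \cite[Secs.~7.2 and~7.5]{Cisinski}. The localisation has finite limits, and each of its maps is equivalent to the image of a map of $\PP_0$. A functor which inverts weak equivalences and preserves the terminal object and pullbacks of fibrations induces a functor on the localisation which preserves finite limits. This applies to realisation.

The dual argument applies to cofibrations. Realisation preserves the initial object and pushouts along cofibrations, and the mapping cylinder factors any map as a cofibration followed by a weak equivalence. So $\PP$ has finite colimits, and they are preserved.

Since every map of $\PP$ comes from $\PP_0$ up to equivalence, the functor $\PP \to \EE$ reflects equivalences. The factorisations required by Definition~\ref{def:finitary} were constructed in the proof of Theorem~\ref{thm:poly}(3). The generators factor through $\PP$ because the realisation of a set, viewed as a constant complex, is that set.
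\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{theorem}[transfer]\label{thm:main}
Let $f$ be a finitary map. There is a $\Pi^0_2$ sentence $\theta$ for which homotopy type theory proves the following.
\begin{enumerate}[(a)]
\item If the input is a structure, then $\theta$ is equivalent to each of:
\begin{enumerate}[(i)]
\item $f(A)$ is an equivalence for every finite structure $A$;
\item $f(X)$ is an equivalence for every structure $X$.
\end{enumerate}
Further, for a single structure $X$, the map $f(X)$ is an equivalence if $f(A)$ is one for every finite $A$ which has a map to $X$.
\item If the input is a $\Gamma$-diagram of types, then $\theta$ is equivalent to each of:
\begin{enumerate}[(i)]
\item $f(|K|)$ is an equivalence for every diagram $K$ of finite complexes;
\item $f(X)$ is $\infty$-connected for every diagram $X$ of types.
\end{enumerate}
\end{enumerate}
\end{theorem}
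\begin{proof}
In case (a), Lemma~\ref{lem:fragment} gives a closed term for a map $g$ of polynomial complexes, together with a proof that $f(X)$ and $|g(X)|$ are equivalent for all $X$. We set $\theta \defeq \theta(g)$ and apply Theorem~\ref{thm:poly}.

For case (b), note that the pullback of a closed functor along a substitution functor is closed. Finite limits and colimits in the pullback are computed componentwise, and the factorisations in the two components match because $n$-images are unique. We use this observation twice.

\emph{Finite complexes.} Let $N$ be the countable set of $\Gamma$-diagrams of finite complexes. Take for $\CC$ the terminal category, so that polynomial sets are just countable sets. By Lemma~\ref{lem:fragment}, the slice $\PP_{/N} \to \EE_{K : N}$ is a closed functor. We pull it back along the substitution $X \defeq |K|$. The result is a fragment: the diagram $X$ lifts by means of the complexes $\Sigma(K : N).\,K_v$, and a countable set $I$ by means of $N \times I$. As $f$ is finitary, the sum of the maps $f(|K|)$ over all $K : N$ is equivalent to $|g|$ for a map $g$ of degreewise countable complexes. We set $\theta \defeq \theta(g)$. By Theorem~\ref{thm:poly}(2), statement (ii) implies $\theta$, and $\theta$ implies (i).

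\emph{Arbitrary types.} In the context of $X$, consider the $\infty$-category of triples consisting of a system $G$, a type $Y$, and a map from $G$ to the constant system $Y$. Forgetting everything but the types $G_w$ and $Y$ is a closed functor, since limits, colimits and images are computed stagewise. By Lemma~\ref{lem:dense-closed}, it remains closed if we restrict it to the triples whose map is provably dense.

We pull this functor back along the substitution which sends $F$ to the family given by $F(|K|)$ at each stage $(K,\varphi)$ and by $F(X)$ in the place of $Y$. The diagram $X$ lifts by Lemma~\ref{lem:generator}, and constant types lift to constant systems. So we have a fragment, and $f : F \to F'$ comes from it. This means that, for every $X$, there is a commuting square of systems
\begin{equation}
\begin{tikzcd}[column sep=large]
F(|K|) \arrow[r, "f(|K|)"] \arrow[d] & F'(|K|) \arrow[d] \\
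F(X) \arrow[r, "f(X)"] & F'(X)
\end{tikzcd}
\end{equation}
whose bottom row is constant and whose vertical maps are dense. If (i) holds, then the top map is a stagewise equivalence, and the bottom map is dense by Lemma~\ref{lem:dense}(3). As there is at least one stage, this says that all iterated diagonals of $f(X)$ are surjective. Hence $f(X)$ is $\infty$-connected, which is (ii).
\end{proof}

\section{Applications in homotopy type theory}\label{sec:app}

We first draw the general consequence for classical theorems. After that, we use Theorem~\ref{thm:poly} to solve two families of coherence problems outright, uniformly in all parameters.

\subsection{Completeness for classical homotopy theory}\label{sec:complete}

Let us call the statements (a)(ii) and (b)(ii) of Theorem~\ref{thm:main} \emph{finitary statements}. For structures, they include the claim that a finitary type is always an $n$-type. For both kinds of input, they include the claim that a finitary map is always $n$-connected. To see this, we consider the $n$-truncated factor of the map, which is an equivalence as soon as it is $\infty$-connected.

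\begin{corollary}[completeness]\label{cor:complete}
A finitary statement holds in the model of classical spaces~\cite{KL} iff it is provable in homotopy type theory from a true $\Pi^0_2$ sentence. An extension of the theory by axioms is conservative for finitary statements iff it is conservative for $\Pi^0_2$ sentences.
\end{corollary}
\begin{proof}
A finitary statement is provably equivalent to its sentence $\theta$. The natural numbers of the model are standard, so $\theta$ holds in the model iff it is true. This gives the first claim and one direction of the second. Conversely, a $\Pi^0_2$ sentence says that a map between countable sets is surjective, and this is a finitary statement.
\end{proof}

By the last remark and G\"odel's incompleteness theorem, the arithmetical sentence cannot be dropped in general. It can be dropped whenever $\theta$ is given by a primitive recursive function and is provable in Peano arithmetic, since it is then provable in Heyting arithmetic~\cite{Friedman}.

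\begin{example}[cubical Blakers--Massey theorem]
Fix numerals $n_1, \ldots, n_d \geq 0$, and let the input be a family of maps $A \to B_i$ of arbitrary types, for $1 \leq i \leq d$. We replace each $B_i$ by the $n_i$-image of its map, which changes nothing if that map is $n_i$-connected. Then, we form the $d$-cube of all pushouts under $A$. The map from $A$ to the limit of the rest of the cube is finitary. For spaces, it is $(n_1 + \cdots + n_d)$-connected by \cite[Thm.~2.3]{Goodwillie}, after translating the indexing conventions. The same theorem for arbitrary types is therefore equivalent, in homotopy type theory, to a true $\Pi^0_2$ sentence.
\end{example}

\subsection{Symmetric products}

Let a finite group $G$ act on a finite set $S$, both given by tables, and let $\OO$ be the finite category of the $G$-sets $G/G'$ for decidable subgroups $G'$. Classically, the strict orbit space of a $G$-complex is the homotopy colimit of its fixed point spaces over $\OO^{\mathrm{op}}$ (cf.~\cite{Elmendorf}). We use this formula as the definition. For a set $M$, let $\OO_M$ be the category whose objects are the $G$-maps $O \to M^S$ with $O$ in $\OO$, and let $\SP^S_G(M)$ be the realisation of its nerve. The symmetric group acting on $n$ letters gives $\SP^n(M)$. The cases $n = 2$ and $n = 3$ of Example~\ref{ex:sp} were treated in \cite{Buchholtz,Paupa} by means of explicit iterated pushouts.

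\begin{theorem}\label{thm:sp}
For every set $M$, the type $\SP^S_G(M)$ is a set, namely the set-quotient $M^S/G$. In particular, $\SP^n(M)$ is a set for all $n : \N$.
\end{theorem}
\begin{proof}
A $k$-simplex of the nerve is a chain $O_0 \to \cdots \to O_k$ in $\OO$ together with a function from the finite set $(O_k \times S)/G$ to $M$. It lies in the image of $s_i$ iff the arrow $O_i \to O_{i+1}$ is an identity. The nerve is therefore the value at $M$ of a polynomial complex.

If $M$ is finite, then $\OO_M$ is a finite sum of categories, one for each orbit of $M^S$. Each of them has a terminal object, given by that orbit, so its nerve is simplicially contractible. Thus, $\SP^S_G(M)$ is a set. By Theorem~\ref{thm:poly}(3), it is a set for every $M$.

Sending an object of $\OO_M$ to the orbit which it hits defines a surjection $\SP^S_G(M) \to M^S/G$. Every object receives an arrow from one of the form $G \to M^S$, and two such objects with the same orbit are merely isomorphic. As the vertices cover the realisation, the surjection is injective.
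\end{proof}

\subsection{Partially commutative groups}

We return to Example~\ref{ex:wedge} and add commutation relations. Let $\prec$ be a proposition-valued relation on a set $M$ which has no directed cycles of length one, two or three. Classically, every simple graph can be oriented in this way. A \emph{chain} is a list $(a_1, \ldots, a_r)$ with $a_i \prec a_j$ for all $i < j$.

Write $S \defeq \Delta^1/\partial\Delta^1$ for the simplicial circle. A $k$-simplex of the \emph{Salvetti complex} $\Sal(M)$ is a chain in which each entry is labelled by a $k$-simplex of $S$ other than the base point. Simplicial operators act on the labels, and they delete the entries whose label becomes the base point. Thus, $|\Sal(M)|$ has a loop for each generator, a square $ab = ba$ for each $a \prec b$, and an $r$-dimensional coherence cube for each chain of length $r$. If the relation is empty, it is $W(M)$.

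\begin{theorem}\label{thm:salvetti}
The type $|\Sal(M)|$ is a 1-type. Neither equality on $M$ nor the relation $\prec$ needs to be decidable.
\end{theorem}
\begin{proof}
We view $(M,\prec)$ as a structure as in Example~\ref{ex:structures}. Chains of length $r$ are maps out of the strict linear order on $r$ elements, so $\Sal$ is a polynomial complex. A finite structure $A$ which has a map to $M$ has no short cycles either. By Theorem~\ref{thm:poly}(3), it suffices to treat such an $A$.

Each clique in the undirected graph underlying $A$ can be ordered as a chain in exactly one way. Hence $\Sal(A)$ is the subcomplex of $S^A$ consisting of the tuples whose coordinates away from the base point form a clique. We use induction on the size of $A$, the empty case being trivial. Let $v$ be an element, and let $A_v$ be the set of its neighbours. Then, $\Sal(A)$ is the pushout of the cofibrations
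\begin{equation}
\Sal(A \setminus \{v\}) \leftarrow \Sal(A_v) \to S \times \Sal(A_v).
\end{equation}
The three realisations are 1-types, by the induction hypothesis and Lemma~\ref{lem:real}. Both maps have retractions, given by forgetting coordinates, so their realisations are faithful. Theorem~\ref{thm:warn} completes the proof.
\end{proof}

\section{Concluding remarks}

For finitary constructions on sets, undecidable equality creates no new coherence problems at any level. It is enough to treat finite inputs, where one can compute normal forms and argue by induction on the number of elements.

Some restriction on the constructions is necessary. With function types, one can express that a set has decidable equality, and this does not transfer from finite sets. Between the two extremes, there are type families defined by recursion from $\N$ into the universe. For sets as inputs, our results cover such a family only if it is finitary or is presented by polynomial complexes, as in Section~\ref{sec:app}. An interpretation of a type theory with large elimination in polynomial complexes would make this step automatic.

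The other limitation concerns arbitrary types, for which we obtain $\infty$-connected maps rather than equivalences. Whitehead's principle removes the difference, and the semantic argument of the introduction gives equivalences in all Grothendieck $\infty$-toposes. We do not know whether the stronger conclusion is provable without further axioms.

\end{document}
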